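\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Global continuation and multiplicity of symmetric homoclinic orbits in the suspension bridge equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $u''''+\beta u''+e^u-1=0$ has two connected branches of symmetric homoclinic orbits which start at the Hamiltonian-Hopf point $\beta=2$ and extend over the whole range $0<\beta<2$. For $0<\beta\le1$, every finite pattern of deep and shallow troughs is realized by a homoclinic orbit, and every symmetric pattern continues over this interval. There are infinitely many symmetric homoclinic orbits for all $\beta\in(0,2)$ outside a discrete subset of $(1,2)$. The proofs combine shooting along the unstable manifold with a second variation estimate for periodic orbits, and do not use a computer.
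\end{abstract}

\section{Introduction}

The equation $\partial_\tau^2\Phi+\partial_x^4\Phi+e^\Phi-1=0$ models a bridge deck hanging from cables that resist stretching but hardly resist compression \cite{MW,CM}. A traveling wave $\Phi=u(x-c\tau)$ has a profile satisfying
\begin{equation}\label{ode}
u''''+\beta u''+e^u-1=0,\qquad \beta=c^2 .
\end{equation}
Solitary waves correspond to \emph{homoclinic} solutions, that is, nonzero solutions that vanish at $\pm\infty$. We call such a solution \emph{symmetric} if it is even. For $0<\beta<2$ the origin is a saddle-focus.

The existence problem goes back to \cite{CM}. Variational methods give a homoclinic solution for almost every $\beta\in(0,2)$ \cite{SvdB} and for every $\beta\in(0,0.55]$ \cite{SW}, and normal form theory gives small ones near $\beta=2$ \cite{IP}. A computer-assisted proof gives 36 symmetric ones at $\beta=1.69$ \cite{BHMP}. The closest work to ours is that of van den Berg, Breden, Lessard and Murray \cite{BBLM}, who obtained symmetric homoclinic solutions for all $\beta\in[0.5,1.9]$ by rigorous numerical continuation. They left open the continuation up to the bifurcation at $\beta=2$. Multi-troughed waves were studied numerically in \cite{CMZ}, and for a piecewise linear model in \cite{ChM}.

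To state our results, call a critical point of $u$ a \emph{crest} if $u>0>u''$ there and a \emph{trough} if $u<0<u''$. Its height, respectively depth, is $|u|$. Crests and troughs are the \emph{regular} critical points. A symmetric homoclinic solution is \emph{primary} if all its critical points are regular and both the heights and the depths decrease strictly along $t\ge0$. Sets of solutions carry the supremum norm.

\begin{theorem}\label{thm:branch}
There are connected sets $\mathcal C_+$ and $\mathcal C_-$ of pairs $(\beta,u)$, with $u$ a primary solution of \eqref{ode} and $\pm u(0)>0$ on $\mathcal C_\pm$, each of which projects onto the whole interval $(0,2)$. Every primary solution satisfies $\|u\|_\infty\le C\sqrt{2-\beta}$ for $\beta$ near $2$, and $\min u<-3.9/\beta^2$ for $\beta\le1$.
\end{theorem}

Thus both branches bifurcate from the trivial solution at $\beta=2$ and become unbounded as $\beta\to0$. For speeds $c\le1$ the shape of the wave can be prescribed.

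\begin{theorem}\label{thm:pattern}
Let $A\subset\Z$ be finite and nonempty. For every $\beta\in(0,1]$ there is a homoclinic solution with only regular critical points, whose troughs can be numbered consecutively so that the $j$-th is deeper than $3.9/\beta^2$ if and only if $j\in A$. If $A$ is invariant under a reflection of $\Z$, there is a connected set of pairs $(\beta,u)$, with $u$ a symmetric solution of this kind, which projects onto $(0,1]$.
\end{theorem}

\begin{theorem}\label{thm:number}
For each $\beta\in(0,2)$ the number of symmetric homoclinic solutions is either two or infinite. The set $\cE$ of parameters for which it is two lies in $(1,2)$ and has no accumulation point in $(0,2)$. For $\beta\in\cE$ the stable and unstable manifolds of the origin coincide.
\end{theorem}

We expect that $\cE$ is empty, but we do not prove this. By Theorem~\ref{thm:number}, three symmetric solutions suffice to exclude a parameter value, so $1.69\notin\cE$ by \cite{BHMP}. We also do not prove that the branches are free of folds, or that $\mathcal C_-$ contains the solutions computed in \cite{BBLM}.

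Section~\ref{s:approach} sets up the shooting method. In Section~\ref{s:manifold} we follow the orbits in the unstable manifold for as long as their oscillations grow. The main difficulty is to show that they cannot grow forever by approaching a periodic orbit. Theorems~\ref{thm:branch} and~\ref{thm:pattern} are proved in Section~\ref{s:families}, and Theorem~\ref{thm:number} in Section~\ref{s:number}.

Several ingredients come from earlier work. Treating $u'$ as a function of $u$ between critical points is a technique of Peletier and Troy \cite{PT}. The monotonicity in Lemma~\ref{lem:lap} is the twist property of van den Berg and Vandervorst \cite{BV}. Lemma~\ref{lem:KS} is essentially due to Karageorgis and Stalker \cite{KS}. The winding argument in Section~\ref{s:number} follows Devaney \cite{D}, Champneys \cite{Ch} and H\"arterich \cite{H}, and the use of non-coincidence in place of transversality goes back to Buffoni and S\'er\'e \cite{BS}. We include proofs of the versions we need.

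\section{The shooting approach}\label{s:approach}

Write $f(u)=e^u-1$, $F(u)=e^u-1-u$, $k=\sqrt\beta$ and $s=kt$. The energy
\[
H=u'u'''-\tfrac12u''^2+\tfrac\beta2u'^2+F(u)
\]
is conserved. By interpolation, where a solution is bounded on a unit interval, its state $U=(u,u',u'',u''')$ is bounded by a constant times $\sup|u|$. Hence homoclinic solutions have $H=0$. \emph{From now on, a solution is a nonzero solution of \eqref{ode} with $H=0$.}

\subsection{Two estimates}

Let $\bar u$ solve $\bar u''''+\beta\bar u''=1$ with the same initial data as $u$. Then
\begin{equation}\label{duhamel}
u(t)=\bar u(t)-\int_0^tK(t-\tau)e^{u(\tau)}\,d\tau,\qquad K(t)=\frac{kt-\sin kt}{k^3}.
\end{equation}
Since $K,K'\ge0$, we have $u\le\bar u$ and $u'\le\bar u'$ for $t\ge0$. In particular $f(u)$ stays bounded on bounded intervals, so solutions are global, as was shown in \cite{BFGK}. If $u'(0)=0$, then
\begin{equation}\label{ubar}
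k^3\bar u'=s+(G-1)\sin s+B(1-\cos s),\qquad G=\beta u''(0),\quad B=ku'''(0).
\end{equation}

\begin{lemma}\label{lem:KS}
Let $\beta\le1$ and $X=3.9/\beta^2$. No homoclinic solution satisfies $u\ge-X$. A solution which is bounded and satisfies $u\ge-X$ on a half-line $[t_0,\infty)$ tends to zero.
\end{lemma}

\begin{proof}
For $u\ge-X$ we have $f(u)/u\ge(1-e^{-X})/X>0.251\beta^2$. Hence
\[
(u'u''-uu''')'=(u''+\tfrac\beta2u)^2+uf(u)-\tfrac{\beta^2}4u^2\ge0.001\beta^2u^2 .
\]
Integration gives the first claim. In the second case it gives $\int_{t_0}^\infty u^2<\infty$, and $u'$ is bounded.
\end{proof}

\subsection{The twist property}

At a critical point $u''^2=2F(u)$. So either $u\ne0$ and $u''\neq0$, or $u=u''=0$ and $u'''\ne0$. In particular critical points are isolated. A \emph{lap} is the part of a solution between consecutive critical points. On a lap, regard $z=|u'|^{3/2}$ as a function of $u$. Then $H=0$ becomes
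\begin{equation}\label{zeq}
\frac{d^2z}{du^2}=-\tfrac34\beta z^{-1/3}-\tfrac32F(u)z^{-5/3}.
\end{equation}
The right-hand side is negative and increasing in $z$. So $z$ is concave, and the difference of two solutions of \eqref{zeq} is strictly convex where it is positive.

\begin{lemma}\label{lem:lap}
Let $t=0$ be a regular critical point of a solution $u$.
\begin{itemize}
\item[(a)] There is a first critical point $t_+>0$, and $u(t_+)$ depends continuously on $(\beta,u(0),u'''(0))$.
\item[(b)] The value $u(t_+)$ is strictly increasing in $u'''(0)$.
\item[(c)] Suppose $u(t_+)=0$. If the data are perturbed slightly and the lap then ends at a regular critical point, the value there and the following critical value have the same sign.
\end{itemize}
\end{lemma}

\begin{proof}
We treat a trough; a crest is handled in the same way.

(a) The range of the lap is bounded. Otherwise concavity gives $z\le Cu$ for large $u$, so $z_{uu}\le-cu^{-1/3}$, which is incompatible with $z>0$. Let $b$ be the upper end of the range. By concavity $z\ge c(b-u)$ near $b$, so $b$ is reached in finite time. For a convergent sequence of data, continuous dependence gives $\liminf b_j\ge b$. If $b_j\ge b+\varepsilon$ along a subsequence, concavity bounds $z_j$ uniformly from below near $b$. This contradicts $z(b)=0$.

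(b) We have $u'^2=2u''(0)(u-u(0))+\frac23u''(0)u'''(0)t^3+O(t^4)$. So a larger $u'''(0)$ gives a larger $z$ near the start of the lap. The difference starts from zero and is convex, so it increases as long as both laps last. Hence the lap with larger $u'''(0)$ ends at a strictly larger value.

(c) Here $u'''(t_+)>0$ and $u$ increases through $t_+$. The perturbed crest has small height $x$ by (a), so it lies close to $t_+$, in a fixed neighborhood where $u'''\ge c>0$. Since $u''=O(x)$ at the crest, the next lap lasts for a time $O(x)$ and descends by $O(x^3)<x$.
\end{proof}

We number consecutive critical points $t_n$ so that crests have even and troughs have odd indices, and put
\[
r_n=(-1)^nu(t_n),\qquad \sigma_n=-u'''(t_n)/u(t_n).
\]
Let $t_n$ be regular. Then $t_{n+1}$ is regular if and only if $r_{n+1}>0$. Comparing $u$ with its reflection about $t_n$ by Lemma~\ref{lem:lap}(b) gives
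\begin{equation}\label{twist}
\operatorname{sign}(r_{n+1}-r_{n-1})=\operatorname{sign}\sigma_n .
\end{equation}
If $\sigma_n=0$, then $u$ is even about $t_n$.

\subsection{The continuation principle}

\begin{lemma}\label{lem:cont}
Let $I$ be an interval and $\Theta:I\to(0,\infty)$ be continuous. Let $\cS\subset\{|\theta|<\Theta(\beta)\}$ be closed in $I\times\R$. If $\cS$ meets every path from $\{\theta\le-\Theta\}$ to $\{\theta\ge\Theta\}$, then a connected subset of $\cS$ projects onto $I$.
\end{lemma}

\begin{proof}
Let $O$ be the component of the complement of $\cS$ containing $\{\theta\le-\Theta\}$. Let $O'$ be the component of the complement of $\overline O$ containing $\{\theta\ge\Theta\}$. The set $\overline{O'}$ and the complement of $O'$ are closed and connected, and they cover $I\times\R$. A convex set is unicoherent, so their intersection $\partial O'$ is connected. It lies in $\cS$ and meets every line $\{\beta\}\times\R$.
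\end{proof}

\section{Parameterization of the unstable manifold}\label{s:manifold}

\subsection{The turning index}

For $0<\beta<2$ the unstable eigenvalues are $\lambda$ and $\bar\lambda$, where
\[
\lambda=\mu+i\omega=e^{i\alpha},\qquad \mu=\tfrac12\sqrt{2-\beta},\quad \omega=\tfrac12\sqrt{2+\beta},\quad 0<\alpha<\tfrac\pi2 .
\]
They are non-resonant, so the flow on the unstable manifold is analytically conjugate to its linear part, with analytic dependence on $\beta$ (see \cite{CFL}). This gives solutions
\[
u_{\beta,\theta}(t)=e^{\mu t}\cos(\omega t-\theta)+O(e^{2\mu t})\qquad(t\to-\infty),
\]
analytic in $(\beta,\theta,t)$. The expansion may be differentiated and is locally uniform in $(\beta,\theta)$. Every solution vanishing at $-\infty$ is a translate of $u_{\beta,\theta}$ for exactly one $\theta\in\R/2\pi\Z$.

We take $\theta\in\R$ and number the critical points so that $\omega t_n-\theta+\alpha=\frac\pi2+n\pi+o(1)$ as $n\to-\infty$. Then
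\[
u_{\beta,\theta}^{(j)}(t_n)=-(-1)^ne^{\mu t_n}\bigl(\sin((j-1)\alpha)+o(1)\bigr).
\]
Hence, as $n\to-\infty$, the point $t_n$ is regular, $r_n\to0$ and $\sigma_n\to\sqrt{2-\beta}$. The numbering continues for as long as the critical points are regular. If $t_m$ is regular for all $m\le n$, the same holds at nearby $(\beta,\theta)$, and $t_n$, $r_n$, $\sigma_n$ and $r_{n+1}$ are continuous there.

The \emph{turning index} $N(\beta,\theta)$ is the first $n$ with $\sigma_n\le0$, or $\infty$ if there is none. By \eqref{twist}, all $t_n$ with $n\le N$ are regular, and $r_{n+1}>r_{n-1}$ for $n<N$. Also
\begin{equation}\label{shift}
N(\beta,\theta+2\pi)=N(\beta,\theta)-2 .
\end{equation}

\subsection{The second variation at a periodic orbit}

The next lemma rests on the sign of a third cumulant, in the spirit of the GHS inequality of statistical mechanics \cite{EMN}.

\begin{lemma}\label{lem:skew}
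Let $u_*$ be a solution which is even about a trough at $t=0$ and about a crest at $t=T$, with no critical point in between. Let $\langle\cdot\rangle$ denote the average over a period. Then for some constant $c$ the function $\phi=u_*-c$ satisfies
\[
\langle\phi''^2-\beta\phi'^2+e^{u_*}\phi^2\rangle<0 .
\]
\end{lemma}

\begin{proof}
Put $v=u_*'$ and $p=(v''/v)'$. Using $v''''+\beta v''+e^{u_*}v=0$ and then $H=0$, we find on $(0,T)$ that
\[
(v^2p')'=(2v'^2-4vv''-\beta v^2)p-e^{u_*}v^3=(\beta v^2+4F(u_*))p-e^{u_*}v^3 .
\]
The function $v''/v$ is smooth and even about $0$ and $T$, so $p(0)=p(T)=0$. At a nonpositive interior minimum of $p$, the left-hand side would be nonnegative and the right-hand side negative. Hence $p>0$ on $(0,T)$.

Let $[a,b]$ be the range of $u_*$ and write $\frac12v^2=Z(u_*)$. Then $Z(a)=Z(b)=0$, $Z'=v'$, $Z''=v''/v$ and $Z'''=p/v>0$. For $\frac12(a+b)\le c<b$, the function $x\mapsto Z(c+x)-Z(c-x)$ is strictly convex on $[0,b-c]$. It vanishes at $0$ and is nonpositive at $b-c$. Therefore
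\begin{equation}\label{Zasym}
Z(c+x)<Z(c-x)\qquad\text{for }0<x<b-c .
\end{equation}

Let $\Lambda(\gamma)=\log\langle e^{\gamma u_*}\rangle$ for $\gamma\ge0$. Then $\Lambda'$, $\Lambda''$ and $\Lambda'''$ are the mean, variance and third central moment of the probability density $\varrho(u)\propto e^{\gamma u}Z(u)^{-1/2}$ on $(a,b)$. We extend $\varrho$ by zero. By \eqref{Zasym}, the difference $d(x)=\varrho(c+x)-\varrho(c-x)$ is positive on $(0,b-c)$, and it is nonpositive for $x>b-c$. The choice $c=\frac12(a+b)$ shows that $\Lambda'(\gamma)>\frac12(a+b)$. So we may take $c=\Lambda'(\gamma)$. Then $\int_0^\infty x\,d(x)\,dx=0$, and
\[
\Lambda'''(\gamma)=\int_0^\infty x\bigl(x^2-(b-c)^2\bigr)d(x)\,dx<0 .
\]
Averaging \eqref{ode} gives $\langle e^{u_*}\rangle=1$. Multiplying it by $u_*$ and averaging gives $\langle u_*''^2-\beta u_*'^2\rangle=\Lambda'(0)-\Lambda'(1)$. With $c=\Lambda'(1)$, the quantity in the lemma is therefore
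\[
\Lambda''(1)+\Lambda'(0)-\Lambda'(1)=\int_0^1\bigl(\Lambda''(1)-\Lambda''(\gamma)\bigr)\,d\gamma<0 .\qedhere
\]
\end{proof}

\subsection{Finiteness of the turning index}

\begin{proposition}\label{prop:finite}
$N(\beta,\theta)<\infty$ for all $\beta\in(0,2)$ and $\theta\in\R$.
\end{proposition}

\begin{proof}
Suppose $u=u_{\beta,\theta}$ has $\sigma_n>0$ for all $n$. Then the heights and the depths increase strictly.

\emph{Step 1: the states at the troughs are bounded.} Move a trough to $t=0$ and reflect so that $B\le0$ in \eqref{ubar}. The lap starting there must reach $u=0$. If $G>7$, then $\bar u'<0$ at $s=3\pi/2$. The lap then rises by at most
\[
\beta^{-2}\bigl(\tfrac98\pi^2+2(G-1)\bigr)<\tfrac12\beta^{-2}G^2=F(u(0))<|u(0)|,
\]
which is impossible. So $G\le7$, and the depths are bounded. Next, $k^3u'\le7s-|B|s^2/3$ for $0\le s\le1$. If $|B|>21$, the lap therefore rises by at most $\frac72\beta^{-2}(21/B)^2$. Since the depths increase, $B$ is bounded as $n\to\infty$.

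\emph{Step 2: a periodic limit.} Along a sequence of troughs, $u_j=u(t_{n_j}+\cdot)$ converges to a solution $u_*$ with a trough at $0$. By Lemma~\ref{lem:lap}(a), all crests of $u_*$ have height $b=\lim r_{2n}$ and all troughs have value $a=-\lim r_{2n+1}$. By \eqref{twist}, $u_*$ is as in Lemma~\ref{lem:skew}. We use the notation $v$ and $Z$ from that proof.

The range of each lap of $u$ lies inside $(a,b)$. Compare the corresponding solution of \eqref{zeq} with that of $u_*$. Their difference is negative at both ends and cannot have a positive maximum. Thus
\begin{equation}\label{inside}
\tfrac12u_j'^2\le Z(u_j)\quad\text{on }\R .
\end{equation}

\emph{Step 3: a Jacobi field.} Along a subsequence, $(u_j-u_*)/|U_j(0)-U_*(0)|$ converges in $C^3_{\rm loc}$ to a nonzero function $\xi$ with
\[
L\xi:=\xi''''+\beta\xi''+e^{u_*}\xi=0,\qquad \xi'(0)=0 .
\]
Also $Lv=0$ and $v'(0)\ne0$, so $\xi$ and $v$ are independent. Linearizing $H=0$ gives
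\begin{equation}\label{bracket}
v\xi'''-v'\xi''+(v''+\beta v)\xi'-(v'''+\beta v')\xi=0 .
\end{equation}
Linearizing \eqref{inside} where $v\ne0$ gives $y:=v'\xi-v\xi'\ge0$. By continuity this holds on $\R$.

Suppose $y(t_0)=0$. After subtracting a multiple of $v$ from $\xi$, we have $\xi=\xi'=0$ at $t_0$. There $y'=0$ and \eqref{bracket} read $v\xi''=0$ and $v\xi'''=v'\xi''$. If $v(t_0)\ne0$, then $\xi\equiv0$, contrary to independence. If $v(t_0)=0$, then $\xi''(t_0)=0\ne\xi'''(t_0)$. In that case $y\sim-\frac13v'(t_0)\xi'''(t_0)(t-t_0)^3$ changes sign. Hence $y>0$ everywhere.

\emph{Step 4: contradiction.} Since $y>0$, there is a monic second order operator $D$ annihilating $v$ and $\xi$. We claim $L=D^*D$, which is Jacobi's classical factorization. The difference is formally self-adjoint of order at most two, so it has the form $\phi\mapsto(q_1\phi')'+q_0\phi$. The boundary forms of both $L$ and $D^*D$ vanish on the pair $(\xi,v)$, the former by \eqref{bracket}. So $q_1y=0$, and $q_1=0$. Then $q_0=0$, since $v$ and $\xi$ have no common zero.

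It follows that $\int\phi''^2-\beta\phi'^2+e^{u_*}\phi^2=\int(D\phi)^2\ge0$ for all $\phi\in C_c^\infty(\R)$. Cutting off the function of Lemma~\ref{lem:skew} outside a large number of periods gives a contradiction.
\end{proof}

\subsection{The bound near $\beta=2$}

\begin{proposition}\label{prop:hopf}
For $\varepsilon=\sqrt{2-\beta}$ small, $r_n\le C\varepsilon$ for all $\theta$ and all $n\le N(\beta,\theta)$.
\end{proposition}

\begin{proof}
Start at a regular critical point $t=0$ with $u(0)=x$ and $u'''(0)=-\sigma x$. The equation and the initial data for $u/x$ are analytic in $(x,\sigma,\beta)$ near $(0,0,2)$, where $u/x=\cos t$. Hence the next critical point $T$, the ratio $u(T)/x$ and the next value $\sigma_+$ of $\sigma$ are analytic too. Write $O_j=O(|x|^j+|\sigma|^j)$.

First let $\beta=2$. For $x=0$ we have $u/x=\cos t-\frac\sigma2(\sin t-t\cos t)$. So, for some constant $\kappa_1$,
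\[
T=\pi+O_1,\qquad u(T)=-x\bigl(1+\tfrac\pi2\sigma+\kappa_1x+O_2\bigr).
\]
Put $W=u''+u+\frac16u^2+\frac13u'^2$. From \eqref{ode} and $H=0$,
\[
W''+W=-\tfrac53F(u)+\tfrac16u^2+\tfrac13uu''+u''^2
=\tfrac59uu'^2-\tfrac53uW+(u''+u)^2+O(u^4).
\]
We have $W(0)=O(x^3)$, and $W'=u'''$ at critical points. Thus $W=x(-\sigma\sin t+O_2)$ and $u''+u=xO_1$. Variation of constants gives
\begin{align*}
\frac{u'''(T)}x&=\sigma-\int_0^\pi\cos t\,\bigl(\tfrac59x^2\cos t\sin^2t+\tfrac53x\sigma\cos t\sin t\bigr)\,dt+O_3\\
&=\sigma-\tfrac{5\pi}{72}x^2-\tfrac{10}9x\sigma+O_3 .
\end{align*}
For general $\beta$ we obtain, with some constant $\kappa_2$,
\[
\sigma_+=\sigma-\tfrac\pi2\sigma^2-\tfrac{5\pi}{72}x^2+\kappa_2x\sigma+O_3+O(\varepsilon^2).
\]
Over two laps the terms $\kappa_2x\sigma$ cancel to leading order, since $x$ changes sign. Moreover $r_{n\pm1}/r_n$ is one analytic function evaluated at $\pm\sigma_n$, and it is close to $1$. So there are $\rho\in(0,1)$ and $C\ge1$ such that $r_n,|\sigma_n|,\varepsilon\le\rho$ implies
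\begin{gather}
\sigma_{n+2}\le\sigma_n-\sigma_n^2-\tfrac13r_n^2+C\varepsilon^2,\label{two}\\
r_{n+1}\le2r_n,\qquad r_{n+1}\le(1+C|\sigma_n|)r_{n-1}.\label{growth}
\end{gather}

We argue by induction over $n\le N$, starting from $r_n\to0$ and $\sigma_n\to\varepsilon$ as $n\to-\infty$. As long as these estimates apply, \eqref{two} gives $\sigma_n\le2C\varepsilon$. Let $n_0$ be the first index with $r_{n_0}^2\ge3(C+1)\varepsilon^2$; if there is none, we are done. From $n_0$ on, $\sigma$ drops by at least $\varepsilon^2$ in every two steps. Hence $N\le n_0+4C/\varepsilon+2$. By \eqref{growth}, $r_n\le C'\varepsilon$ for $n\le N$, with $C'$ depending only on $C$. For small $\varepsilon$ these bounds are below $\rho$, which closes the induction.
\end{proof}

\section{Parameterized families of symmetric homoclinic orbits}\label{s:families}

\subsection{The primary branches}

Define
\[
\cS_n=\{(\beta,\theta)\in(0,2)\times\R:\ N(\beta,\theta)=n,\ \sigma_n=0\}.
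\]
By \eqref{twist}, the primary solutions are exactly the functions $u_{\beta,\theta}(t_n+\cdot)$ with $(\beta,\theta)\in\cS_n$ for some $n$.

Near a point with $\sigma_N<0$, the index $N$ is constant. At a point with $\sigma_N=0$, symmetry gives $\sigma_{N+1}=-\sigma_{N-1}<0$, so the index nearby is $N$ or $N+1$. Consequently $N$ is locally bounded, $\cS_n$ is closed, and
\begin{equation}\label{boundary}
\{N>n\}\text{ is open and its boundary lies in }\cS_n .
\end{equation}
By \eqref{shift} and the asymptotics at $-\infty$, we can choose a continuous $\Theta:(0,2)\to(0,\infty)$ such that
\begin{equation}\label{Theta}
\begin{aligned}
&N\ge2\text{ and }r_n<1\text{ for all }n\le1&&\text{if }\theta\le-\Theta(\beta),\\
&N\le-1&&\text{if }\theta\ge\Theta(\beta).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
By \eqref{boundary} and \eqref{Theta}, Lemma~\ref{lem:cont} applies to $\cS_0$ and to $\cS_1$. On $\cS_n$ the map $(\beta,\theta)\mapsto u_{\beta,\theta}(t_n+\cdot)$ is continuous in the supremum norm, because these functions are even and decay locally uniformly at $-\infty$. This gives $\mathcal C_+$ for $n=0$ and $\mathcal C_-$ for $n=1$. The two estimates are Proposition~\ref{prop:hopf} and Lemma~\ref{lem:KS}.
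\end{proof}

\subsection{Barriers for $\beta\le1$}

In the rest of this section $\beta\le1$, and
\[
X=3.9/\beta^2,\qquad Y=\log(14.3/\beta).
\]

\begin{lemma}\label{lem:trough}
If $t_n$ is a trough with $r_n=X$ and $\sigma_n\ge0$, then $r_{n+1}>Y$.
\end{lemma}

\begin{proof}
Let $t_n=0$. By Lemma~\ref{lem:lap}(b) we may assume $u'''(0)=0$. Since $X-1<F(-X)<X$, we have $2.4<G<2.8$ in \eqref{ubar}, and
\[
\beta^2\bar u=-3.9+\tfrac12s^2+(G-1)(1-\cos s).
\]
Put $m=2.4/k$ and $Y_1=\log(38.9/\beta)$. The function $\beta^2\bar u$ increases on $0\le s\le\pi$. It is negative at $s=\pi/2$ and exceeds $3.8>\beta^2Y_1$ at $s=\pi$. So $\bar u(t_*)=Y_1$ for some $t_*$ with $\pi/2<kt_*<\pi$.

Next, $\bar u'$ increases for $s\le\pi/2$, and $k^3\bar u'>2.9>k^3m$ for $\pi/2\le s\le\pi$. Thus $\bar u-mt$ first decreases and then increases. Its value at $t_*$ exceeds its value at $0$, because
\[
\beta(X+Y_1)\ge3.9/\beta+3.66\beta\ge7.56>2.4\pi>\beta mt_* .
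\]
Hence $u(\tau)\le\bar u(\tau)\le Y_1-m(t_*-\tau)$ on $[0,t_*]$. Moreover
\[
\int_0^\infty K(t)e^{-mt}\,dt=\frac1m\int_0^\infty K'(t)e^{-mt}\,dt=\frac1{m^4+\beta m^2}\le e^{-Y_1},
\]
since $\beta(m^4+\beta m^2)=2.4^4/\beta+2.4^2\beta>38.9$. Now \eqref{duhamel} gives $u(t_*)\ge Y_1-1>Y$. It also gives $u'\ge\bar u'-m>0$ for $\pi/2\le s\le kt_*$. For $0<s\le\pi/2$ we have $u<0$, and so
\[
u'(t)=k^{-1}u''(0)\sin s-\int_0^tK'(t-\tau)f(u(\tau))\,d\tau>0 .
\]
The lap therefore extends beyond $t_*$.
\end{proof}

\begin{lemma}\label{lem:crest}
If $t_n$ is a crest with $r_n=Y$ and $\sigma_n\ge0$, then $r_{n+1}>X$ and $r_{n+2}<0$.
\end{lemma}

\begin{proof}
Let $t_n=0$ and $w=u''+\beta u$. Then $w(0)=\beta Y-\sqrt{2F(Y)}<0$, $w'(0)\le0$ and $w''=-f(u)$. While $u>0$, both $w'$ and $w$ decrease, and $u''\le w(0)<0$. So $u$ reaches zero at a first time $t_*$, with $u'<0$ and $u''<0$ there. Put $P=-w'(t_*)\ge\int_0^{t_*}f(u)\,dt$.

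\emph{We claim that $kP\ge5.3$.} Otherwise
\[
P<5.3\,(e^Y/14.3)^{1/2}\le5.3\,(e^Y/14.3)^{3/4}<0.721\,e^{3Y/4}.
\]
On $[0,t_*]$ we have $u'''=w'-\beta u'\ge-P$, and $u''(0)>-\sqrt2\,e^{Y/2}$. With $h=1.25\,e^{-Y/4}$ this gives
\[
u(t)\ge Y-1.105\,(t/h)^2-0.235\,(t/h)^3\qquad\text{on }[0,t_*].
\]
Since $Y>2.6$, it follows that $h<t_*$. The mean of $u$ over $[0,h]$ is at least $Y-0.428$. By Jensen's inequality,
\[
P\ge h\,(e^{Y-0.428}-1)\ge1.25\,(0.651-0.07)\,e^{3Y/4}>0.726\,e^{3Y/4}.
\]
This contradiction proves the claim.

Now move $t_*$ to $0$. There $H=0$ reads $(\beta|u'|-P)^2+\beta u''^2=P^2$. So $\beta u'(0)=-P(1-\cos\varphi)$ and $ku''(0)=-P\sin\varphi$ for some $\varphi\in(0,\pi)$. Therefore
\begin{equation}\label{exact}
k^3u'(t)=-kP\bigl(1-\cos(s+\varphi)\bigr)-k^3\int_0^tK'(t-\tau)f(u(\tau))\,d\tau .
\end{equation}
Using $-f<1$ and integrating, we obtain
\begin{align}
k^3u'&\le-5.3\bigl(1-\cos(s+\varphi)\bigr)+s-\sin s,\label{du}\\
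\beta^2u&\le-5.3\bigl(s+\sin\varphi-\sin(s+\varphi)\bigr)+\tfrac12s^2-1+\cos s .\label{uu}
\end{align}
For $0<s\le\pi$ the bracket in \eqref{uu} is at least $s-\sin s$, and $\frac12s^2-1+\cos s\le s(s-\sin s)$. For $\pi\le s\le3\pi$ the right-hand side of \eqref{uu} is at most $\frac12s^2-5.3(s-1)<0$. Hence $u<0$ for $0<s\le3\pi$.

For $0<s\le2$ we have $1-\cos(s+\varphi)\ge\min(1-\cos s,\,0.58)$, so $u'<0$ by \eqref{du}. At $s=2$, \eqref{uu} gives $\beta^2u\le-5.3(2-\sin2)+1+\cos2<-5$. Thus $r_{n+1}>X$.

Finally, $u'>0$ at $s=2\pi-\varphi$ by \eqref{exact}, and $u'<0$ at $s=3\pi-\varphi$ by \eqref{du}. So $t_{n+2}$ also lies in the interval where $u<0$, which means $r_{n+2}<0$.
\end{proof}

\subsection{Orbits with prescribed troughs}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
We may assume $\min A=1$, and we call $t_{2j-1}$ the $j$-th trough. An index $n$ is \emph{admissible} if $t_n$ is regular and
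\begin{itemize}
\item $r_n\le Y$ when $n$ is even,
\item $r_n\ge X$ when $n=2j-1$ with $j\in A$,
\item $r_n\le X$ when $n=2j-1$ with $j\notin A$.
\end{itemize}
Take any path in $(0,1]\times\R$ from $\{\theta\le-\Theta\}$ to $\{\theta\ge\Theta\}$. For even $n\ge0$ we construct nested compact subarcs $J_n$ on which all indices $m\le n$ are admissible. At one endpoint of $J_n$ we will have $r_n=Y$. At the other we will have $r_{n+1}<0$ if $n\ge2$, and $r_1<X$ if $n=0$.

\emph{The first arc.} The open condition ``$N\ge1$, $r_{-1}<X$ and $r_0<Y$'' holds at the start of the path and fails at its end. Let $J_0$ run up to the first point where it fails. If $N\le0$ there, the point lies in $\cS_0$ by \eqref{boundary}. It then gives a homoclinic solution with $\min u=-r_{-1}\ge-X$, contrary to Lemma~\ref{lem:KS}. If $r_{-1}=X$ there, then $r_0>Y$ by Lemma~\ref{lem:trough}, which is also impossible. So $r_0=Y$ at this point, and $N\ge1$ on $J_0$. The earlier indices are admissible because heights and depths increase.

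\emph{The induction step.} Let $e$ be the endpoint of $J_n$ with $r_n=Y$. There $\sigma_n>0$, since otherwise Lemma~\ref{lem:crest} applied to the reflected solution gives $r_{n-2}<0$. Hence $r_{n+1}>X$ and $r_{n+2}<0$ at $e$. Likewise, wherever $r_{n+1}=X$ on $J_n$, Lemma~\ref{lem:trough} and $r_n\le Y$ force $\sigma_{n+1}>0$, and then $r_{n+2}>Y$.

If $t_{n+1}$ is to be deep, which is the case for $n=0$, let $J'$ run from $e$ to the nearest point where $r_{n+1}=X$. Otherwise choose a subarc with $r_{n+1}=0$ and $r_{n+1}=X$ at its ends and $0<r_{n+1}<X$ in between. By Lemma~\ref{lem:lap}(c), $r_{n+2}<0$ near the first end. Shorten the subarc slightly at that end to obtain $J'$.

In both cases $n+1$ is admissible on $J'$, with $r_{n+2}<0$ at one end and $r_{n+2}>Y$ at the other. Choose a subarc of $J'$ with $r_{n+2}=0$ and $r_{n+2}=Y$ at its ends and $0<r_{n+2}<Y$ in between. Shortening it slightly at the first end gives $J_{n+2}$, again by Lemma~\ref{lem:lap}(c).

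\emph{General patterns.} Use a path with $\beta$ fixed. A point of $\bigcap_nJ_n$ gives a solution for which all indices are admissible. It satisfies $-X\le u\le Y$ for large $t$, so it is homoclinic by Lemma~\ref{lem:KS}. No trough has depth exactly $X$, by Lemma~\ref{lem:trough}.

\emph{Symmetric patterns.} Let $A$ be symmetric and $l=\max A$, so that the pattern is symmetric about the index $l$. Let $\cS_A\subset(0,1]\times\R$ be the set where $N\ge1$, all indices are admissible, and $\sigma_l=0$.

By \eqref{twist} and the construction, $\sigma_l$ changes sign on $J_l$ if $l$ is even, and on the arc $J'\subset J_{l-1}$ if $l$ is odd. At a zero of $\sigma_l$ the solution is even about $t_l$, so all indices are admissible. Hence $\cS_A$ meets every path of the kind considered.

The set $\cS_A$ is closed. Indeed, at a limit point all critical points are regular by Lemma~\ref{lem:lap}(c), and $N\le0$ is excluded as it was for $J_0$. By \eqref{Theta}, $\cS_A\subset\{|\theta|<\Theta\}$. We conclude with Lemma~\ref{lem:cont}, as in the proof of Theorem~\ref{thm:branch}.
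\end{proof}

\section{The number of symmetric homoclinic orbits}\label{s:number}

Let $R(u,u',u'',u''')=(u,-u',u'',-u''')$. A solution is even about $t_0$ exactly when $RU(t_0)=U(t_0)$. Near the origin, take linear coordinates $(\zeta_0,\eta_0)\in\mathbb C^2$ on the unstable and stable eigenspaces which are interchanged by $R$. The local unstable manifold is a graph $\eta_0=h(\zeta_0)$. Put $\zeta=\zeta_0-h(\eta_0)$ and $\eta=\eta_0-h(\zeta_0)$. These coordinates are real analytic, also in $\beta$, and $R$ interchanges them. The local stable and unstable manifolds are $\{\zeta=0\}$ and $\{\eta=0\}$. Hence, away from these manifolds,
\begin{equation}\label{log}
(\log\zeta)'=\lambda+O(|\zeta|+|\eta|),\qquad(\log\eta)'=-\lambda+O(|\zeta|+|\eta|).
\end{equation}

Let $\cU$ be the set of $(\beta,\theta)$ such that $u_{\beta,\theta}$ is homoclinic, has only regular critical points, and satisfies $\sigma_n<0$ for all $n>N$. It contains every $\cS_n$.

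\begin{lemma}\label{lem:U}
The set $\cU$ is closed in $(0,2)\times\R$. Near each of its points, and for $T$ sufficiently large, it is the zero set of the analytic function $\Delta(\beta,\theta)=\zeta(U_{\beta,\theta}(T))$.
\end{lemma}

\begin{proof}
Let $(\beta_j,\theta_j)\in\cU$ converge to $(\beta,\theta)$, and put $N=N(\beta,\theta)$. If $\sigma_N=0$, the limit lies in $\cS_N\subset\cU$. Otherwise $N(\beta_j,\theta_j)=N$ and $\sigma_N<0$ for large $j$. The reflection of $u_{\beta_j,\theta_j}$ is then a translate of some $u_{\beta_j,\theta_j'}$ with $\theta_j'\in[0,2\pi]$. Under this reflection, $t_{N-1}$ corresponds to the critical point with index $N(\beta_j,\theta_j')$.

The turning index is locally bounded. So along a subsequence this index is constant and $\theta_j'\to\theta'$. Passing to the limit in the states at these critical points shows that the reflection of $u_{\beta,\theta}$ is a translate of $u_{\beta,\theta'}$. Thus $u_{\beta,\theta}$ is homoclinic, with regular critical points and $\sigma_n\le0$ for $n\ge N$. If $\sigma_n=0$ for some $n>N$, symmetry would give $\sigma_{2n-N}=-\sigma_N>0$, which is impossible. Hence $\cU$ is closed.

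Now fix a point of $\cU$ and a large $T$. If $\Delta=0$ at a nearby point, the solution there is homoclinic. Its critical points after $T$ are regular with $\sigma_n<0$, by the reflected asymptotics of Section~\ref{s:manifold}. Those before $T$ are regular and keep the sign of $\sigma_n$, except possibly for $n=N$. So the nearby point lies in $\cU$. Conversely, at a nearby point of $\cU$ the heights and depths keep decreasing after $T$. The orbit then stays near the origin, so $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
Let $\cE_0$ be the set of $\beta$ with $\{\beta\}\times\R\subset\cU$. For such $\beta$ the stable and unstable manifolds coincide.

\emph{If $\beta\notin\cE_0$, there are infinitely many symmetric solutions.} The set $\{\theta:(\beta,\theta)\in\cU\}$ is closed, nonempty by Theorem~\ref{thm:branch}, and different from $\R$. Let $\theta_0$ be a boundary point, and choose $T$ as in Lemma~\ref{lem:U}, so large that the errors in \eqref{log} are much smaller than $\mu$ and $\omega$. By analyticity,
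\[
\Delta(\beta,\theta_0+\delta)=c\,\delta^q(1+O(\delta)),\qquad c\ne0,\quad q\ge1 .
\]
Thus $\arg\zeta$ and $\arg\eta$ at time $T$ converge as $\delta\downarrow0$. By \eqref{log}, $|\zeta|$ then increases and $|\eta|$ decreases until a first time $\tau(\delta)$ at which they are equal. This time is continuous in $\delta>0$ and tends to infinity as $\delta\downarrow0$.

On $[T,\tau]$ the angle $\arg\zeta-\arg\eta$ increases at a rate of at least $\omega$. Its value at $\tau(\delta)$ is therefore a continuous function of $\delta$ that tends to infinity. It lies in $2\pi\Z$ for a sequence $\delta_j\downarrow0$. For these values $\zeta=\eta$ at time $\tau$, so $u_{\beta,\theta_0+\delta_j}$ is even about $\tau$. This gives infinitely many distinct symmetric homoclinic solutions.

\emph{If $\beta\in\cE_0$, there are exactly two.} Reflection induces a continuous involution of the circle $\R/2\pi\Z$ of orbits, and its fixed points are the symmetric orbits. By the definition of $\cU$, these come from $\cS_0$ and $\cS_1$. They therefore form two disjoint nonempty closed sets, so the involution is not the identity. A nontrivial involution of a circle has at most two fixed points.

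We have shown that $\cE=\cE_0$. By Theorem~\ref{thm:pattern}, this set does not meet $(0,1]$.

\emph{The set $\cE$ is discrete.} Let $\beta_*\in(0,2)$ be the limit of distinct points $\beta_j\in\cE$. Then $\beta_*\in\cE$, since $\cU$ is closed. Near each point $(\beta_*,\theta)$, the analytic function $\Delta$ vanishes on the lines $\beta=\beta_j$, and hence vanishes identically. By compactness of the circle, $\cE$ contains a neighborhood of $\beta_*$. The accumulation points of $\cE$ thus form an open and closed subset of $(0,2)$. It does not meet $(0,1)$, so it is empty.
\end{proof}

\end{document}
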